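\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Lifting braids over $\RP^2$ in degree at least three]{Lifting braids over $\RP^2$\\ in degree at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bais, Morgan and Zuddas that all mapping classes of a closed connected non-orientable surface arise as lifts under any simple branched cover of $\RP^2$ of degree $d\geq 5$. The proof uses a single construction for all genera and degrees, and extends the theorem to the optimal range $d\geq 3$.
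\end{abstract}

\maketitle

\section{Introduction}

Hilden \cite{Hi}, for $d=3$, and Berstein and Edmonds \cite{BE}, for all $d\geq 3$, proved that if a closed connected orientable surface is a simple $d$-fold branched cover of $S^2$, then each of its mapping classes contains the lift of a homeomorphism of the sphere. Bais, Morgan and Zuddas \cite[Theorem 1]{BMZ} recently obtained the analogous statement for non-orientable surfaces over $\RP^2$ when $d\geq 5$. They used it to factor non-orientable Lefschetz fibrations through branched covers.

This note gives a short proof of their theorem, which is valid in degrees three and four as well.

\begin{thm}\label{thm:main}
Let $p\colon F\to\RP^2$ be a simple branched cover of degree $d\geq 3$, with $F$ closed, connected and non-orientable. Then each isotopy class of self-diffeomorphisms of $F$ contains the lift of a self-diffeomorphism of $\RP^2$.
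\end{thm}

Equivalently, the lifting homomorphism $\lambda_p$ maps onto the mapping class group $\M(F)$. The statement is false for $d=2$; see Remark \ref{rmk:sharp}.

\subsubsection*{Proof strategy}
The surface $F$ and the degree determine $p$ up to equivalence, so we are free to choose the cover. We choose one with a sheet which is a whole copy of $\RP^2$, joined to the other sheets along a single slit. This sheet is a crosscap of $F$, and dragging the slit around a loop in the base lifts to a crosscap slide. The group $\M(F)$ is generated by one such slide, the Dehn twists along a chain of curves, and one further twist. We place the slit so that the chain lies over an embedded path. The twists along the chain are then lifts of half twists, and the further twist is found by comparing the twists along two nested circles.

\subsubsection*{Historical note}
The plan of lifting generators in one model and then appealing to uniqueness is that of \cite{Hi,BE}, and is also followed in \cite{BMZ}. The proof in \cite{BMZ} treats even and odd genus separately. It lifts Chillingworth's generators of the twist subgroup by stabilizing the cover and isotoping labeled diagrams. It then constructs, in each parity, a lift outside that subgroup, which is detected by a determinant on homology. None of these steps is needed here. We rely on two published theorems: the uniqueness of simple covers \cite{Sk,GK}, which \cite{BMZ} also uses, and Szepietowski's reduction \cite{Sz2} of Chillingworth's generating set \cite{Ch}.

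Several of the ingredients are known. Lifting half twists to Dehn twists goes back to Birman and Hilden \cite{BH}, and the use of a third sheet to reach the remaining twist goes back to Hilden \cite{Hi}. The description of crosscap slides by point pushing is taken from \cite{Sz1}. A trivial $\RP^2$ sheet is added in \cite[Section 6]{BMZ} in order to pass from even to odd genus. What is new here is to \textsl{move} the slit along which that sheet is attached, and to place the slit so that the same cover displays all the generators.

\subsubsection*{Outline}
Sections \ref{sec:covers} and \ref{sec:mcg} state the results that we quote. The cover is built in Section \ref{sec:model}. Section \ref{sec:lift} recalls three elementary facts about lifts, and Section \ref{sec:surj} proves Theorem \ref{thm:main}.

\section{Branched covers}\label{sec:covers}

\begin{definition}[Simple branched cover]
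A $d$-fold branched cover of surfaces $p\colon F\to\Sigma$, with branch set $B_p\subset\Sigma$, is \textsl{simple} if the monodromy of each meridian of $B_p$ is a transposition. Thus over each branch point there is exactly one \textsl{ramification point}, near which $p$ has the form $z\mapsto z^2$. Two covers $p,p'$ of $\Sigma$ are \textsl{equivalent} if $p'\circ\Phi=\phi\circ p$ for some homeomorphisms $\Phi$ and $\phi$.
\end{definition}

We write $N_g$ for the closed non-orientable surface of genus $g$.

\begin{remark}\label{rmk:parity}
For a simple $d$-fold cover $p\colon N_g\to\RP^2$, the Riemann--Hurwitz formula reads $2-g=d-|B_p|$. The number $|B_p|$ is even, because a product of meridians, one for each branch point, is a square in $\pi_1(\RP^2\setminus B_p)$. Hence $d\equiv g\pmod 2$.
\end{remark}

\begin{theorem}[Skora \cite{Sk}, Gabai--Kazez \cite{GK}]\label{thm:unique}
Any two simple branched covers $N_g\to\RP^2$ of the same degree are equivalent.
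\end{theorem}

The general uniqueness theorem concerns covers that are surjective on $\pi_1$. This is automatic here, since otherwise the cover would factor through $S^2$ and $N_g$ would be orientable.

\section{The mapping class group of a non-orientable surface}\label{sec:mcg}

We write $t_a$ for a Dehn twist along a two-sided simple closed curve $a$. We will only ask whether a twist or a slide belongs to a given subgroup, so its direction is specified only when it matters.

\begin{definition}[Crosscap slide]\label{def:slide}
Let $F$ be obtained from a closed surface $F'$ by replacing a disk $U$, centered at a point $*$, with a M\"obius band $M$ with core $\mu$. Let $a\subset F$ be a two-sided simple closed curve which meets $M$ in one arc and crosses $\mu$ once. Closing up $a\setminus M$ across $U$ gives a loop $\gamma$ in $F'$ based at $*$. Take an isotopy $\phi_t$ of $F'$, starting at the identity, such that $\phi_1(U)=U$ and $t\mapsto\phi_t(*)$ is a loop in the based homotopy class of $\gamma$. The \textsl{crosscap slide} $Y_{\mu,a}\in\M(F)$ is the class of any homeomorphism of $F$ that agrees with $\phi_1$ outside $M$.
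\end{definition}

This class is well defined and is Lickorish's $Y$-homeomorphism; see \cite[Section 2]{Sz1} or \cite[Lemma 2.2]{Sz2}. The extension over $M$ is immaterial, because the mapping class group of a M\"obius band relative to its boundary is trivial \cite[Theorem 3.4]{Ep}.

\begin{definition}[Full chain]
A \textsl{full chain} in $N_g$ is a sequence $(\mu,a_1,\dots,a_{g-1})$ of simple closed curves, with $\mu$ one-sided and every $a_i$ two-sided, in which consecutive curves cross exactly once and all other pairs are disjoint. If $g\geq 4$, we denote by $b_1,b_2$ the two boundary components of a regular neighborhood of $a_1\cup a_2\cup a_3$.
\end{definition}

\begin{theorem}[Chillingworth, Szepietowski]\label{thm:gen}
Let $(\mu,a_1,\dots,a_{g-1})$ be a full chain in $N_g$, where $g\geq 2$. Then $\M(N_g)$ is generated by $Y_{\mu,a_1}$ and $t_{a_1},\dots,t_{a_{g-1}}$, together with $t_{b_1}$ and $t_{b_2}$ if $g\geq 4$.
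\end{theorem}

This is \cite[Theorem 3.1]{Sz2} for $g\geq 3$ and \cite[Lemma 5]{Li} for $g=2$. It is stated there for a particular full chain in the sphere with $g$ crosscaps: $\mu$ passes through the first crosscap, and $a_i$ passes through the $i$-th and the $(i+1)$-st. Only one of $b_1,b_2$ is used there, namely the standard curve through the first four crosscaps.

The choice of full chain makes no difference. Indeed, a regular neighborhood $R$ of a full chain is a linear plumbing of one M\"obius band and $g-1$ annuli, so $R$ and its curves are determined up to homeomorphism. The mod $2$ intersection matrix of the curves is tridiagonal with determinant $1$, so $\partial R$ is connected. As $\chi(R)=1-g$, the complement of $R$ is a disk. Hence any two full chains differ by a homeomorphism of $N_g$.

\section{A cover adapted to the generators}\label{sec:model}

Fix $g\geq 2$ and $d\geq 3$ with $d\equiv g\pmod 2$. Regard $\RP^2$ as $\R^2$ together with a line at infinity, and put
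\[
v=(0,0),\qquad x_0=(0,-1),\qquad x_1=(0,1),\qquad x_i=(i,0)\quad (2\leq i\leq g).
\]
Let $s$ be the segment $[x_0,x_1]$, and for $2\leq i\leq g-1$ let $e_i$ be the segment $[x_i,x_{i+1}]$. The arc $e_1$ starts at $x_2$ and runs to the left along the horizontal axis, crossing $s$ at $v$. It passes through the point at infinity of that axis, returns from the right along the horizontal line at height $1$, and ends at $x_1$. See Figure \ref{fig:graph}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[thick,->] (2,0)--(-2.4,0) node[left] {$\infty$};
\draw[thick] (2,0)--(4.4,0);
\node at (5,0) {$\cdots$};
\draw[thick] (5.6,0)--(6,0);
\draw[thick] (0,1)--(7,1) node[right] {$\infty$};
\draw[thick,->] (7,1)--(3.5,1);
\draw[very thick,blue] (0,-1)--(0,1);
\foreach \p in {(0,-1),(0,1),(2,0),(3,0),(4,0),(6,0)} \fill \p circle (2pt);
\node[left] at (0,-1) {$x_0$};
\node[left] at (0,1) {$x_1$};
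\node[below] at (2,0) {$x_2$};
\node[below] at (3,0) {$x_3$};
\node[below] at (4,0) {$x_4$};
\node[below] at (6,0) {$x_g$};
\node[below left] at (0,0) {$v$};
\node[right,blue] at (0,-0.55) {$s$};
\node[above] at (1,0) {$e_1$};
\node[above] at (-1.3,0) {$e_1$};
\node[above] at (2,1) {$e_1$};
\node[above] at (2.5,0) {$e_2$};
\node[above] at (3.5,0) {$e_3$};
\end{tikzpicture}
\caption{The embedded path $e_1\cup\dots\cup e_{g-1}$ and the slit $s$. The two ends marked $\infty$ are the same point of $\RP^2$.}
\label{fig:graph}
\end{figure}

Let $e$ be the part of $e_1$ from $v$ to $x_1$, and let $\ell$ be the loop at $v$ that follows $e$ and returns along $s$. This loop crosses the line at infinity once, so it is one-sided. It is the only cycle of the graph $s\cup e_1\cup\dots\cup e_{g-1}$. A regular neighborhood $W$ of the graph is therefore a M\"obius band, and the complement of $W$ is a disk.

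\subsubsection*{The first $d-1$ sheets}
The group $\pi_1(W\setminus\{x_2,\dots,x_g\},v)$ is free on $\ell$ and on meridians of $x_2,\dots,x_g$, which we take in a thin neighborhood of the segment $[v,x_g]$. Define a $(d-1)$-fold simple cover of $W$ by assigning $(1\,2)$ to each meridian and the cycle $(1\,2\,\cdots\,d-1)$ to $\ell$.

In mod $2$ homology, $\partial W$ is the sum of the $g-1$ meridians. Its monodromy thus has parity $g-1\equiv d-3$, and so is not a $(d-1)$-cycle. Hence it is a product of at most $d-3$ transpositions, and, after inserting canceling pairs, of exactly $d-3$. We can therefore extend the cover over the complementary disk with $d-3$ further simple branch points. This gives a simple cover
\[
q\colon F'\longrightarrow\RP^2
\]
of degree $d-1$. The surface $F'$ is connected, since the monodromy of $\ell$ is transitive.

Let $v_1,\dots,v_{d-1}$ be the points over $v$, so that the lift of $\ell$ starting at $v_1$ ends at $v_2$. Let $\tilde s$ be the lift of $s$ through $v_2$. Then
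\begin{equation}\label{eq:key}
\text{the lift of $e$ starting at $v_1$ ends at the endpoint of $\tilde s$ over $x_1$.}
\end{equation}

\subsubsection*{The last sheet}
Let $P$ be a copy of $\RP^2$, mapped to the base by the identity. Cut $F'$ along $\tilde s$ and $P$ along $s$, and glue each bank of one cut to the opposite bank of the other. The result is a simple $d$-fold cover
\[
p\colon F=F'\#P\longrightarrow\RP^2,\qquad B_p=B_q\cup\{x_0,x_1\}.
\]
The two cuts become a circle $c\subset F$, which is the union of two lifts of $s$ and contains the ramification points over $x_0$ and $x_1$. The surface $F$ is connected and non-orientable, and $\chi(F)=d-(g+1)-(d-3)=2-g$. Thus $F\cong N_g$. Let $\mu\subset F$ be the line at infinity of $P$.

\begin{proposition}\label{prop:chain}
For each $i$, the two lifts of $e_i$ starting at the ramification point over $x_{i+1}$ form a simple closed curve $a_i$, and $(\mu,a_1,\dots,a_{g-1})$ is a full chain in $F$. The curve $a_1$ meets $c$ in exactly two points, one over $v$ and one over $x_1$, and its part in $P$ is the copy of $e$.
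\end{proposition}

\begin{proof}
For $i\geq 2$, the arc $e_i$ misses $s$ and both its endpoints have monodromy $(1\,2)$. So the two lifts close up to a curve $a_i\subset F'\setminus\tilde s$.

The two lifts of $e_1$ first reach $v_1$ and $v_2$. The one through $v_1$ stays in $F'$, and by \eqref{eq:key} it ends at the endpoint of $\tilde s$ over $x_1$. The one through $v_2$ crosses $c$, follows $e$ in $P$, and ends at the endpoint $x_1$ of the cut in $P$. The gluing identifies these two endpoints, so the lifts close up to a curve $a_1$ as described.

Each $a_i$ is two-sided, since it lies in a branched cover of a disk around $e_i$. The curves $a_i$ and $a_{i+1}$ meet only at the ramification point over $x_{i+1}$, where they cross by the local model $z\mapsto z^2$. Curves over disjoint arcs are disjoint. Finally, $\mu$ is one-sided, crosses the copy of $e$ once, and misses $a_i$ for $i\geq 2$.
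\end{proof}

\section{Lifting homomorphism}\label{sec:lift}

\begin{definition}[Lift]
Let $p\colon F\to\RP^2$ be a simple branched cover, and let $h$ be a homeomorphism of $(\RP^2,B_p)$. A \textsl{lift} of $h$ is a homeomorphism $\tilde h$ of $F$ with $p\circ\tilde h=h\circ p$. The isotopy classes of all lifts form a subgroup $H_p\subset\M(F)$.
\end{definition}

Since $\M(\RP^2)$ is trivial, every such $h$ comes from a braid on $B_p$, and $H_p$ is the image of the lifting homomorphism $\lambda_p$ of \cite{BMZ}. We use three standard facts.

\begin{enumerate}
\item[(L1)] An isotopy of $\RP^2$ that starts at the identity and fixes $B_p$ lifts to an isotopy of $F$ that starts at the identity. This is homotopy lifting over $\RP^2\setminus B_p$.

\item[(L2)] Suppose that an embedded arc meets $B_p$ exactly in its endpoints, and that two of its lifts form a closed curve $a$. Then $t_a\in H_p$. Indeed, the preimage of a thin disk around the arc consists of an annulus with core $a$ and some disks. The half twist along the arc lifts to $t_a$ on the annulus \cite[Section 9.4]{FM}, and to maps of the disks that fix their boundaries and so are isotopically trivial.

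\item[(L3)] Let $\delta\subset\RP^2\setminus B_p$ be a two-sided simple closed curve, and let the components $\delta_j$ of its preimage cover it with degrees $k_j$. If every $k_j$ divides $k$, then $t_\delta^k$ lifts to $\prod_j t_{\delta_j}^{k/k_j}$. Here the directions of the twists are given by pulling back an orientation of an annulus around $\delta$. This is immediate from the model $(\theta,r)\mapsto(k_j\theta,r)$ for the cover near $\delta_j$.
\end{enumerate}

\begin{remark}\label{rmk:smooth}
Working with homeomorphisms loses nothing when $p$ is smooth. A homeomorphism of $(\RP^2,B_p)$ is isotopic relative to $B_p$ to a diffeomorphism that has the form $w\mapsto w$ or $w\mapsto\bar w$ in the standard charts at the branch points. By (L1), any lift of the former is isotopic to a lift of the latter, and this lift is a diffeomorphism. Moreover, topologically isotopic diffeomorphisms of a closed surface are smoothly isotopic.
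\end{remark}

\section{Surjectivity of the lifting homomorphism}\label{sec:surj}

In the next two lemmas, $p$ is the cover of Section \ref{sec:model} and the full chain is that of Proposition \ref{prop:chain}.

\begin{lemma}\label{lem:twists}
The group $H_p$ contains $t_{a_1},\dots,t_{a_{g-1}}$, and also $t_{b_1}$ and $t_{b_2}$ if $g\geq 4$.
\end{lemma}

\begin{proof}
The first claim is (L2). Let $g\geq 4$, and let $\Delta$ be a thin disk around the path $e_1\cup e_2\cup e_3$. Its preimage consists of $d-2$ disks and a regular neighborhood $S$ of $a_1\cup a_2\cup a_3$. The latter is a double cover of $\Delta$ with four branch points, so each of its boundary curves $b_1,b_2$ covers $\partial\Delta$ once.

Enlarge $\Delta$ along the segment $[v,x_0]$ to a disk $\Delta'$, whose only new branch point is $x_0$. The two lifts of this segment from the ramification point over $x_0$ end at the two points of $c$ over $v$. By Proposition \ref{prop:chain}, exactly one of these points lies on $a_1$. Both points of $S$ over $v$ lie on $a_1$, so the other one belongs to one of the $d-2$ disks. Passing from $\Delta$ to $\Delta'$ therefore joins that disk to $S$ by a band, attached along $b_1$, say.

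Consequently, $p^{-1}(\partial\Delta')$ consists of a curve parallel to $b_1$ that covers $\partial\Delta'$ twice, a curve parallel to $b_2$ that covers it once, and $d-3$ curves that bound disks and cover it once. Orient $\Delta'$ and its preimage compatibly. By (L3), up to isotopy,
\[
t_{\partial\Delta}\ \text{ lifts to }\ t_{b_1}t_{b_2},
\qquad\qquad
t_{\partial\Delta'}^{2}\ \text{ lifts to }\ t_{b_1}t_{b_2}^{2}.
\]
Hence $t_{b_2}$ and $t_{b_1}$ belong to $H_p$.
\end{proof}

\begin{lemma}\label{lem:slide}
The group $H_p$ contains $Y_{\mu,a_1}$.
\end{lemma}

\begin{proof}
Let $E$ be a thin disk around $s$, symmetric about $s$ and disjoint from $B_q$, and let $U\subset F'$ be its lift containing $\tilde s$. Then $F$ is obtained from $F'$ by replacing $U$ with the M\"obius band $M=U\# P$, whose core is $\mu$. By Proposition \ref{prop:chain}, the curve $a_1$ meets $M$ in one arc. Let $\gamma$ be the corresponding loop of Definition \ref{def:slide}, based at $v_2$ and perturbed so as to miss $q^{-1}(B_q)$.

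Choose an isotopy $h_t$ of $\RP^2$ that starts at the identity, fixes $B_q$, and moves $v$ along $q\circ\gamma$. After a final adjustment fixing $v$ and $B_q$, we may assume that $h_1$ restricts on $E$ to the identity or to the reflection in $s$. By (L1) applied to $q$, the isotopy lifts to an isotopy $\phi_t$ of $F'$, which moves $v_2$ along $\gamma$. In particular $\phi_1$ fixes $v_2$, so it preserves $U$ and $\tilde s$.

The maps $\phi_1$ on $F'$ and $h_1$ on $P$ act in the same way near the two cuts. They therefore glue to a homeomorphism of $F$, which is a lift of $h_1$ with respect to $p$. This homeomorphism agrees with $\phi_1$ outside $M$, so it represents $Y_{\mu,a_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F\cong N_g$. Since $\M(N_1)$ is trivial, we may assume $g\geq 2$. By Remark \ref{rmk:parity} we have $d\equiv g\pmod 2$, so Section \ref{sec:model} provides a simple $d$-fold cover $p_0\colon F\to\RP^2$. Lemmas \ref{lem:twists} and \ref{lem:slide}, together with Theorem \ref{thm:gen}, give $H_{p_0}=\M(F)$. By Theorem \ref{thm:unique}, the given cover $p$ satisfies $p\circ\Phi=\phi\circ p_0$ for some homeomorphisms $\Phi$ and $\phi$. Hence $H_p=\Phi H_{p_0}\Phi^{-1}=\M(F)$, and Remark \ref{rmk:smooth} gives the smooth statement.
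\end{proof}

\begin{remark}\label{rmk:sharp}
The bound $d\geq 3$ cannot be lowered. Let $p\colon N_g\to\RP^2$ be a branched double cover with $g\geq 6$ even. Every lift commutes with the deck involution $\iota$. The preimage of a disk containing exactly four branch points is a torus with two holes, whose boundary curves $b$ and $b'$ are exchanged by $\iota$. The rest of $N_g$ is connected and non-orientable, with Euler characteristic $4-g<0$. So $b$ and $b'$ cobound no annulus and are not isotopic.

Let $a$ be the $\iota$-invariant curve over an arc joining two branch points in the disk. Both $a$ and $b$ are two-sided with connected non-orientable complement, so some diffeomorphism $f$ takes $a$ to $b$. If $f$ were isotopic to a lift, then $b$ would be isotopic to an $\iota$-invariant curve, and hence to $b'$, a contradiction.
\end{remark}

\end{document}
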